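\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frR}{\mathfrak{R}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfe}{\mathbf{e}}
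\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short existence proof for travelling breathers]{A short existence proof for travelling breathers in waveguides with retarded cubic material laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q61, 49J10; Secondary: 35C07, 78A50}
\keywords{Maxwell equations, waveguides, retardation, breathers, maximizing sequence, convolution inequality}

\begin{abstract}
Ohrem and Reichel proved that slab and cylindrical waveguides with a time-retarded cubic polarization carry travelling, time-periodic, transversally localized solutions of Maxwell's equations. We give a short and elementary proof of their theorem, including its regularity statement, for both geometries and both of their nonlinearities at once. It rests on an $L^4$-estimate for the individual Fourier coefficients in time. A weak solution is obtained from a maximizing sequence for a quartic form. Smoothness in time follows from a scalar convolution inequality, and regularity at the cylinder axis from an explicit integration. Two of the original hypotheses turn out to be unnecessary.
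\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of a theorem of Ohrem and Reichel \cite{OR} on breathers of the source-free Maxwell system
\begin{equation}\label{eq:maxwell}
\nabla\cdot\bfD=0,\qquad \nabla\times\bfE=-\bfB_t,\qquad
\nabla\cdot\bfB=0,\qquad \nabla\times\bfH=\bfD_t
\end{equation}
in $\R^3$. A breather is a real solution which is periodic in time and localized across a waveguide. The waveguide is described by the material law
\begin{equation}\label{eq:material}
\bfB=\mu_0\bfH,\qquad
\bfD=\epsilon_0\bigl(\bfE+G(\bfx)*\bfE+h(\bfx)\bfN(\bfE)\bigr),
\end{equation}
where $\bfx=(x,y,z)$, the units are such that $\epsilon_0\mu_0=1$, and the cubic term is one of
\begin{equation}\label{eq:cubic}
\text{(i)}\quad \bfN(\bfE)=\nu*(\abs{\bfE}^2\bfE),\qquad\qquad
\text{(ii)}\quad \bfN(\bfE)=\abs{\nu*\bfE}^2(\nu*\bfE).
\end{equation}
Here $G(\bfx)$ and $\nu$ are measures in time, and $(\lambda*f)(t)=\int f(t-\tau)\dd\lambda(\tau)$. For a retarded response they are carried by $[0,\infty)$, a fact that plays no role below. These are the laws given in \cite{OR} in terms of susceptibility tensors.

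The coefficients $G,h$ depend on a single transversal variable $r\in I$. We treat the two geometries together by means of the following notation.
\[
\begin{array}{l|c|c|c|c|c|c}
 & d & r & I & \mathrm{d}\mu & \bfe & A\\ \hline
\text{slab} & 1 & x & \R & \mathrm{d}r & (0,1,0) & -\partial_r^2\\[2pt]
\text{cylinder} & 2 & \sqrt{x^2+y^2} & (0,\infty) & r\dd r & (-\frac yr,\frac xr,0) & -\partial_r^2-\frac1r\partial_r+\frac1{r^2}
\end{array}
\]
For a transverse-electric wave of speed $c$,
\begin{equation}\label{eq:ansatz}
\bfE(\bfx,t)=w(r,t-\tfrac zc)\,\bfe,
\end{equation}
Maxwell's equations lead to the profile equation
\begin{equation}\label{eq:profile}
Aw-\tfrac1{c^2}\partial_t^2w+\partial_t^2\bigl(w+G*w+hN(w)\bigr)=0,
\end{equation}
with $N(w)=\nu*w^3$ in case (i) and $N(w)=(\nu*w)^3$ in case (ii).

Much of the earlier work on guided waves concerns fields with a single frequency; see Stuart \cite{Stuart} for cylindrical waveguides and Mederski and Reichel \cite{MR} for waveguides without symmetry. Polychromatic breathers were constructed by Kohler and Reichel \cite{KR} for a nonlinearity concentrated on a plane, and by Ohrem and Reichel \cite{OR2} for a bounded nonlinear coefficient confined to the core. The paper \cite{OR} treats the laws \eqref{eq:cubic} at speeds for which \eqref{eq:profile} is elliptic. Ohrem \cite{Ohrem} later used a dual variational method for slabs in the hyperbolic regime, under a spectral gap condition and for $h>0$.

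The proof in \cite{OR} uses the mountain pass theorem and a concentration-compactness lemma. For asymptotically periodic slabs it first constructs a ground state of the periodic problem and then compares energy levels. Time regularity comes from an iteration of the fractional Leibniz rule. The cylinder requires in addition weighted Riesz--Thorin interpolation with Bessel function estimates, and an $L^p$-bootstrap for the Laplacian in two and four dimensions.

We need none of these tools. The decay assumption on $\nu$ makes a certain sequence $(m_k)$ square summable. This gives an $L^4$-embedding in which high frequencies are uniformly small, so that compactness becomes a question about functions of one variable. It also gives regularity: the $L^4$-norms $a_k$ of the Fourier coefficients of a weak solution satisfy
\[
a_k\le \norm{h}_\infty\,m_k\sum_{k_1+k_2+k_3=k}a_{k_1}a_{k_2}a_{k_3},
\]
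and this forces $a_k$ to decay faster than any power of $k$. For asymptotically periodic slabs we observe that a weakly null maximizing sequence, once truncated in frequency, remains maximizing under all lattice translations. Hence the periodic problem never has to be solved.

Several ingredients are borrowed. The reduction to \eqref{eq:profile}, the auxiliary unknown $u$ and its energy norm are those of \cite{OR}. Translating an optimizing sequence to get a nonzero weak limit, and showing that this limit solves the equation, goes back to Lieb \cite{Lieb} and Brezis and Lieb \cite{BL}. Comparison with a problem at infinity is due to Lions \cite{Lions}, and the radial decay estimate to Strauss \cite{Strauss}. Deriving smoothness from a self-improving bound on Fourier tails is an idea used by Hundertmark and Lee \cite{HL} for dispersion managed solitons. The substitution $\phi=f/r$ in Section~\ref{sec:axis} is taken from \cite{BDPR,OR}. No result of these papers is used in the proofs.

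\subsection{Examples}
The model case in \cite{OR} is an instantaneous linear response $G=g(r)\delta_0$, with $g$ bounded and $\sup g<c^{-2}-1$, together with $\mathrm{d}\nu=(2-\abs{\sin\omega\tau})\dd\tau$ on $[0,T]$, where $\omega=2\pi/T$. For $k\neq0$ the $k$-th Fourier coefficient of this kernel is $2T/(\pi(k^2-1))$ if $k$ is even and $0$ if $k$ is odd. In a cylinder, the theorem below then applies to every bounded $h$ which is positive on a set of positive measure. In a slab it applies if, in addition, $h$ vanishes at infinity, or $g$ and $h$ approach from above two periodic functions with a common period.

\subsection{Main theorem}
Let $\T=\R/T\Z$ carry the normalized measure $\mathrm{d}t$, and put $e_k(t)=\mathrm{e}^{\ii k\omega t}$. We write $\calM(\R)$ and $\calM(\T)$ for the finite real Borel measures, normed by total variation. Let $\calG(\bfx),\calN\in\calM(\T)$ be the images of $G(\bfx),\nu$ under the projection $\R\to\T$. For $\lambda\in\calM(\T)$ let $\hat\lambda_k=\int\overline{e_k}\dd\lambda$, so that $\lambda*e_k=\hat\lambda_ke_k$. Finally, set
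\[
\frR=\{k\in\Z\setminus\{0\}:\hat\calN_k\ne0\}.
\]
The following is \cite[Theorem~1.3]{OR}.

\begin{theorem}\label{thm:main}
Let $T>0$, $\omega=2\pi/T$ and $c\in(0,1)$, and suppose the following.
\begin{enumerate}
\item[(A1)] $G\colon\R^3\to\calM(\R)$ is measurable, $h\in L^\infty(\R^3)$, $\nu\in\calM(\R)$, and $\bfN$ is either of the laws \eqref{eq:cubic}.
\item[(A2)] $G$ and $h$ depend only on $r$, in the slab or in the cylindrical geometry.
\item[(A3)] $\sup_r\norm{G(r)}_{\calM(\R)}<\infty$ and $h\not\le0$.
\item[(A4)] Each $\calG(r)$ is even in time, and $\sup_{r,k}\hat\calG_k(r)<c^{-2}-1$.
\item[(A5)] $\calN$ is even, $\frR\neq\emptyset$, and $\abs{k}^{-\beta}\lesssim\hat\calN_k\lesssim\abs{k}^{-\alpha}$ for $k\in\frR$, where $\beta\ge\alpha>\frac{d+1}2$.
\item[(A6)] In the slab geometry one of the following holds.
\begin{enumerate}
\item[(A6a)] $h(r)\to0$ as $\abs r\to\infty$.
\item[(A6b)] $\calG=\calG^\per+\calG^\loc$ and $h=h^\per+h^\loc$, where $\calG^\per,h^\per$ have a common period $L$ in $r$, and $\norm{\calG^\loc(r)}_{\calM(\T)}\to0$, $h^\loc(r)\to0$ as $\abs r\to\infty$. Moreover $\hat\calG^\loc_k\ge0$ for all $k$, $h^\loc\ge0$ and $h^\per\not\le0$.
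\end{enumerate}
\end{enumerate}
Then \eqref{eq:maxwell}, \eqref{eq:material} have a real $T$-periodic solution with $\bfE\neq0$ of the form \eqref{eq:ansatz}. For all $n\in\N_0$ and $p\in[2,\infty]$,
\[
\partial_t^n\bfE\in W^{2,p}(\Omega;\R^3),\qquad
\partial_t^n\bfB,\ \partial_t^n\bfH\in W^{1,p}(\Omega;\R^3),\qquad
\partial_t^n\bfD\in L^p(\Omega;\R^3).
\]
Here $\Omega=\R\times[y,y+1]\times[z,z+1]\times[t,t+1]$ for the slab and $\Omega=\R^2\times[z,z+1]\times[t,t+1]$ for the cylinder, and the norms are bounded independently of $y,z,t$.
\end{theorem}

\begin{remark}
In \cite{OR} the condition $\frR\ne\emptyset$ is written as $\calN\neq0$, but the proof there also selects an element of $\frR$. This is unavoidable: if $\frR=\emptyset$, then $N(w)$ is constant in time and \eqref{eq:profile} has no nonzero periodic solution of finite energy.
\end{remark}

\begin{remark}
We use neither the lower bound $\abs k^{-\beta}$ nor the condition $h^\per\not\le0$. The bounds in (A5) enter only through
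\begin{equation}\label{eq:A5}
\hat\calN_k>0\quad(k\in\frR),\qquad \sum_{k\in\frR}\abs k^{d}\,\hat\calN_k^2<\infty .
\end{equation}
We do not revisit two further results of \cite{OR} which are not part of Theorem~\ref{thm:main}: the existence of ground states, and higher spatial regularity for smoother coefficients.
\end{remark}

\begin{remark}
As in \cite{OR}, there are infinitely many breathers if $\frR$ is infinite. Indeed, for each positive $l\in\frR$ the proof applies with $T/l$ in place of $T$. It gives a profile $w\ne0$ whose frequencies are nonzero multiples of $l$, and a fixed profile has this property for only finitely many $l$.
\end{remark}

\subsection{Outline of paper}
Section~\ref{sec:variational} introduces the energy space and proves the basic estimate. In Section~\ref{sec:existence} we find a weak solution, and in Section~\ref{sec:regularity} we prove its regularity and construct the fields. These sections cover both geometries. The only step postponed to Section~\ref{sec:axis} is an estimate at the cylinder axis.

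\section{Variational problem}\label{sec:variational}

Put
\[
n_k=\hat\calN_k,\qquad V_k(r)=c^{-2}-1-\hat\calG_k(r).
\]
Both are real and even in $k$. By (A3) and (A4), all $V_k$ lie between two fixed positive constants. We write $w_k(r)$ for the Fourier coefficients in time of a function $w(r,t)$. Then \eqref{eq:profile} reads
\begin{equation}\label{eq:modes}
Aw_k+\omega^2k^2V_kw_k=\omega^2k^2h\,N(w)_k\qquad(k\in\Z).
\end{equation}
The norm $\norm\cdot_p$ refers to $\mathrm{d}\mu$ on $I$ and to $\mathrm{d}\mu\dd t$ on $I\times\T$. Constants in $\lesssim$ do not depend on $k$ or on the functions being estimated.

The quadratic form of $A$ is $q(f)=\int_If'^2\dd\mu$ for the slab and $q(f)=\int_I(f'^2+r^{-2}f^2)\dd\mu$ for the cylinder. Let $X$ be the Hilbert space of real $f\in H^1_\loc(I)$ with $\norm f_X^2=q(f)+\norm f_2^2<\infty$. For $k\ne0$ the form
\[
q_k(f)=q(f)+\omega^2k^2\int_IV_kf^2\dd\mu
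\]
is comparable to $q(f)+k^2\norm f_2^2$. We denote the associated inner product on $X$ by $q_k(f,\varphi)$.

\begin{lemma}\label{lem:1d}
There is a constant $C_0$ such that for $f\in X$ and $k\neq0$,
\[
\norm f_\infty^2\lesssim\abs k^{d-2}q_k(f),\qquad
\norm f_4^2\le C_0\abs k^{\frac d2-2}q_k(f).
\]
In the cylindrical geometry we also have $f(r)^2\le r^{-1}\norm f_X^2$.
\end{lemma}

\begin{proof}
We have $f(r)^2\le\int_r^\infty2\abs{ff'}\dd s$. For the slab, bound the integrand by $\abs k^{-1}(f'^2+k^2f^2)$. For the cylinder, bound it by $(f'^2+s^{-2}f^2)s$ and by $r^{-1}(f'^2+f^2)s$. This proves the pointwise estimates. The remaining one follows from $\norm f_4^2\le\norm f_\infty\norm f_2$ and $\norm f_2^2\lesssim k^{-2}q_k(f)$.
\end{proof}

\begin{definition}
Let $H$ be the real Hilbert space of sequences $u=(u_k)_{k\in\Z}$ in $X$ with $u_{-k}=u_k$, $u_k=0$ for $k\notin\frR$, and
\[
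\norm u^2=\ip uu=\sum_{k\in\frR}\frac{q_k(u_k)}{\omega^2k^2n_k}<\infty .
\]
For $K\in\N_0$, let $P_Ku$ be obtained from $u$ by deleting the terms with $\abs k>K$.
\end{definition}

Set
\[
m_k=C_0\omega^2\abs k^{d/2}n_k,\qquad \eta_K=\Bigl(\sum_{\abs k>K}m_k^2\Bigr)^{1/2}.
\]
By \eqref{eq:A5}, $m\in\ell^2$ and $\eta_K\to0$. To $u\in H$ we associate the scalar sequence $a_k=\norm{u_k}_4$. Lemma~\ref{lem:1d} gives the basic estimate
\begin{equation}\label{eq:basic}
a_k^2\le m_k\,\frac{q_k(u_k)}{\omega^2k^2n_k}\qquad(k\in\frR).
\end{equation}
We denote convolution of sequences by $\star$ and use Young's inequality in the forms
\begin{equation}\label{eq:young}
\norm{a\star a}_{\ell^2}\le\norm a_{\ell^{4/3}}^2,\qquad
\norm{a\star a\star b}_{\ell^4}\le\norm a_{\ell^{4/3}}^2\norm b_{\ell^{4/3}}.
\end{equation}

\begin{lemma}\label{lem:embedding}
Let $u\in H$. Then $a\in\ell^{4/3}$, and $\sum_ku_k(r)e_k(t)$ converges in $L^4(I\times\T)$ to a real function, even in $t$, which we identify with $u$. Moreover,
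\begin{equation}\label{eq:tail}
\norm{u-P_Ku}_4^2\le\eta_K\norm u^2\qquad(K\in\N_0)
\end{equation}
and
\begin{equation}\label{eq:cube}
\norm{(u^3)_k}_{4/3}\le(a\star a\star a)_k\qquad(k\in\Z).
\end{equation}
In particular, the case $K=0$ shows that $H$ embeds continuously into $L^4(I\times\T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and H\"older's inequality,
\[
\Bigl(\sum_{\abs k>K}a_k^{4/3}\Bigr)^{3/2}\le\eta_K\norm u^2 .
\]
If $u$ has only finitely many nonzero terms, then $\norm{(u^2)_k}_2\le(a\star a)_k$. Parseval's identity and \eqref{eq:young} therefore give $\norm u_4^2=\norm{u^2}_2\le\norm a_{\ell^{4/3}}^2$. Applying this to $P_{K'}u-P_Ku$ and letting $K'\to\infty$ proves convergence and \eqref{eq:tail}. Since $(P_Ku)^3\to u^3$ in $L^{4/3}$, we have $(u^3)_k=\sum_{k_1+k_2+k_3=k}u_{k_1}u_{k_2}u_{k_3}$, and \eqref{eq:cube} follows from H\"older's inequality.
\end{proof}

\begin{definition}
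We call $u\in H$ a \emph{weak solution} if
\begin{equation}\label{eq:weak}
\ip uv=\int_{I\times\T}hu^3v\dd\mu\dd t\qquad\text{for all }v\in H.
\end{equation}
\end{definition}

We shall see that a weak solution is the profile $w$ in case (i), and is $\calN*w$ in case (ii).

\section{Existence of weak solutions}\label{sec:existence}

This section proves the following result.

\begin{theorem}\label{thm:weak}
There is a nonzero weak solution.
\end{theorem}

Let
\[
\Phi(u)=\int_{I\times\T}hu^4\dd\mu\dd t,\qquad M=\sup_{\norm u\le1}\Phi(u),
\]
so that $\Phi(u)\le M\norm u^4$ on $H$. Lemma~\ref{lem:embedding} gives $M<\infty$. Since $h\not\le0$ and $C_c^\infty(I)$ is dense in $L^4$, there is $\varphi\in C_c^\infty(I)$ with $\int h\varphi^4\dd\mu>0$. Taking $u=\varphi(r)\cos(k\omega t)$ with $k\in\frR$ shows that $M>0$.

We call a sequence $(u^j)$ in $H$ \emph{maximizing} if $\limsup\norm{u^j}\le1$ and $\liminf\Phi(u^j)\ge M$. In that case $\norm{u^j}\to1$ and $\Phi(u^j)\to M$. In the slab geometry, translations in $r$ map $H$ to itself because of the uniform bounds on $V_k$.

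\begin{lemma}\label{lem:compact}
Let $u^j\wto0$ in $H$.
\begin{enumerate}
\item[(a)] Let $0\le\gamma\in L^\infty(I)$, and in the slab geometry assume that $\gamma$ vanishes at infinity. Then $\int\gamma\,(u^j)^4\dd\mu\dd t\to0$. In the slab geometry also $\int\gamma\,(u^j_k)^2\dd r\to0$ for each $k$.
\item[(b)] In the slab geometry, let $L>0$ and assume that $u^j(\cdot+r_j,\cdot)\wto0$ for every choice of $r_j\in L\Z$. Then $\norm{u^j}_4\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tail} it suffices to prove the assertions for a single coefficient $f_j=u^j_k$. We have $f_j\wto0$ in $X$. By Lemma~\ref{lem:1d} the $f_j$ are uniformly bounded and tend to zero pointwise.

(a) The integrals over $\{\abs r\le R\}$ tend to zero by dominated convergence. The remaining part of $\int\gamma f_j^4\dd\mu$ is at most $\norm{f_j}_2^2\sup_{\abs r>R}\gamma f_j^2$. This is small for large $R$, uniformly in $j$, because $\gamma$ decays (slab) or $f_j(r)^2\le r^{-1}\norm{f_j}_X^2$ (cylinder). In the slab, the remaining part of $\int\gamma f_j^2\dd r$ is at most $\norm{f_j}_2^2\sup_{\abs r>R}\gamma$, which is also uniformly small.

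(b) Choose $r_j\in L\Z$ so that $\abs{f_j}$ attains its maximum in $[r_j,r_j+L]$. Then $f_j(\cdot+r_j)\wto0$ in $H^1(\R)$, and by the Arzel\`a--Ascoli theorem the convergence is uniform on $[0,L]$. Hence $\norm{f_j}_4^2\le\norm{f_j}_\infty\norm{f_j}_2\to0$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
Some maximizing sequence has a nonzero weak limit.
\end{proposition}

\begin{proof}
Suppose not. By weak compactness, every maximizing sequence then tends weakly to $0$. Let $(u^j)$ be one of them. For the cylinder, and for the slab under (A6a), Lemma~\ref{lem:compact}(a) with $\gamma=\abs h$ gives $\Phi(u^j)\to0$. This contradicts $M>0$.

Now assume (A6b). The periodic parts are limits of translates of $\calG$ and $h$, so the periodic and the localized parts are bounded. Replacing $\calG,h$ by $\calG^\per,h^\per$ in the definitions gives
\begin{align*}
\norm v_\per^2&=\norm v^2+\sum_{k\in\frR}\frac1{n_k}\int_\R\hat\calG_k^\loc\,v_k^2\dd r\ \ge\ \norm v^2,\\
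\Phi^\per(v)&=\Phi(v)-\int_{\R\times\T}h^\loc v^4\dd r\dd t\ \le\ \Phi(v).
\end{align*}
Both $\norm\cdot_\per$ and $\Phi^\per$ are invariant under translation by $L\Z$. By Lemma~\ref{lem:compact}(a), $\Phi^\per(u^j)\to M$, and $\limsup_j\norm{P_Ku^j}_\per\le1$ for each fixed $K$. So if $K_j\to\infty$ slowly enough, then $v^j=P_{K_j}u^j$ satisfies
\[
\limsup_j\norm{v^j}_\per\le1,\qquad\Phi^\per(v^j)\to M.
\]
The second property holds because $\norm{v^j-u^j}_4\to0$ by \eqref{eq:tail}.

For arbitrary $r_j\in L\Z$, the translates $\tilde v^j=v^j(\cdot+r_j,\cdot)$ obey
\[
\norm{\tilde v^j}\le\norm{v^j}_\per,\qquad\Phi(\tilde v^j)\ge\Phi^\per(v^j).
\]
They form a maximizing sequence, and so they tend weakly to $0$. Lemma~\ref{lem:compact}(b) now gives $\norm{v^j}_4\to0$, which contradicts $\Phi^\per(v^j)\to M>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $(u^j)$ be maximizing with $u^j\wto u\ne0$, and fix $v\in H$. By Lemma~\ref{lem:compact}(a), $u^j\to u$ in $L^4$ on each set $\{\abs r\le R\}$. Since $(u^j)$ is bounded in $L^4$ and $v\in L^4$, it follows that $\int h(u^j)^3v\to\int hu^3v$. Expand the inequality
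\[
0\le M\norm{u^j+sv}^4-\Phi(u^j+sv),\qquad\abs s\le1,
\]
in powers of $s$ and let $j\to\infty$. The constant term tends to $0$ and $\norm{u^j}\to1$. Thus, with $C$ independent of $s$,
\[
0\le4s\Bigl(M\ip uv-\int_{I\times\T}hu^3v\dd\mu\dd t\Bigr)+Cs^2 .
\]
As $s$ can be arbitrarily small and of either sign, the bracket vanishes. Therefore $M^{-1/2}u$ solves \eqref{eq:weak}.
\end{proof}

\section{Regularity}\label{sec:regularity}

A sequence in a normed space is called \emph{rapidly decreasing} if its norms are $O(\abs k^{-s})$ for every $s>0$. Let $Y=L^2(I,\mu)\cap L^\infty(I)$, normed by the sum of the two norms. Then $X\hookrightarrow Y$ by Lemma~\ref{lem:1d}, and $\norm{fg}_Y\le\norm f_Y\norm g_Y$. Hence convolutions of rapidly decreasing sequences in $Y$ are rapidly decreasing.

Smoothness in time comes from the following fact about sequences.

\begin{lemma}\label{lem:sequence}
Let $a\in\ell^{4/3}(\Z)$ and $b\in\ell^2(\Z)$ be nonnegative, with $a_k\le b_k\,(a\star a\star a)_k$ for all $k$. Then $a$ is rapidly decreasing.
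\end{lemma}

\begin{proof}
Let $a^{>K}$ and $b^{>K}$ denote the restrictions to $\abs k>K$, and put $\theta(K)=\norm{a^{>K}}_{\ell^{4/3}}$. If $\abs{k_1+k_2+k_3}>3K$, then $\abs{k_i}>K$ for some $i$. Hence $a_k\le3b_k(a\star a\star a^{>K})_k$ for $\abs k>3K$. H\"older's inequality and \eqref{eq:young} give
\[
\theta(3K)\le3\norm{b^{>3K}}_{\ell^2}\norm a_{\ell^{4/3}}^2\;\theta(K).
\]
The factor in front of $\theta(K)$ tends to zero. Given $s>0$, it is therefore at most $3^{-s}$ for all $K$ from some $K_0\ge1$ on. Consequently $a_k\le\theta(3^iK_0)\le3^{-is}\theta(K_0)$ whenever $3^iK_0<\abs k\le3^{i+1}K_0$ with $i\in\N_0$. This says that $a_k=O(\abs k^{-s})$.
\end{proof}

\begin{proposition}\label{prop:decay}
If $u$ is a weak solution, then $(u_k)$ is rapidly decreasing in $X$.
\end{proposition}

\begin{proof}
For $k\in\frR$ and $\varphi\in X$, take $v=\varphi\,(e_k+e_{-k})$ in \eqref{eq:weak}. Since $u^3$ is real and even in $t$, we get
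\begin{equation}\label{eq:uk}
q_k(u_k,\varphi)=\omega^2k^2n_k\int_Ih\,(u^3)_k\,\varphi\dd\mu .
\end{equation}
With $\varphi=u_k$, the estimates \eqref{eq:basic} and \eqref{eq:cube} yield
\[
\frac{a_k^2}{m_k}\le\frac{q_k(u_k)}{\omega^2k^2n_k}\le\norm h_\infty\,(a\star a\star a)_k\,a_k .
\]
Also $a_k=0$ for $k\notin\frR$. So Lemma~\ref{lem:sequence} applies with $b=\norm h_\infty m$, and $a$ is rapidly decreasing. By the second inequality, so is $q_k(u_k)$.
\end{proof}

We now pass from $u$ to the profile. This does not require inverting the convolution with $\calN$, which is why no lower bound on $n_k$ is needed.

\begin{proposition}\label{prop:profile}
For either nonlinearity there is a nonzero function $w=\sum_{k\ne0}w_ke_k$, with $w_k=w_{-k}\in X$, which satisfies \eqref{eq:modes} in the sense of distributions on $I$. The sequences $(w_k)$, $(N(w)_k)$ and $(Aw_k)$ are rapidly decreasing in $Y$.
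\end{proposition}

\begin{proof}
Let $u\neq0$ be a weak solution. By Proposition~\ref{prop:decay}, $((u^3)_k)$ is rapidly decreasing in $Y$. Put $\tilde w_0=0$. For $k\ne0$, the Riesz representation theorem gives a unique $\tilde w_k\in X$ with
\[
q_k(\tilde w_k,\varphi)=\omega^2k^2\int_Ih\,(u^3)_k\,\varphi\dd\mu\qquad(\varphi\in X).
\]
Then $\tilde w_{-k}=\tilde w_k$ and $\norm{\tilde w_k}_X\lesssim k^2\norm{(u^3)_k}_2$, so $(\tilde w_k)$ is rapidly decreasing in $X$. Moreover $u_k=n_k\tilde w_k$ for all $k$. For $k\in\frR$ this follows from \eqref{eq:uk}, and for other $k$ both sides vanish. Thus $u=\calN*\tilde w$.

In case (i) take $w=u$, so that $N(w)_k=n_k(u^3)_k$. In case (ii) take $w=\tilde w$, so that $N(w)_k=(u^3)_k$. In both cases $w\ne0$, the sequences $(w_k)$ and $(N(w)_k)$ are rapidly decreasing in $Y$, and
\[
q_k(w_k,\varphi)=\omega^2k^2\int_Ih\,N(w)_k\,\varphi\dd\mu\qquad(k\neq0,\ \varphi\in X).
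\]
This gives \eqref{eq:modes} for $k\neq0$, and for $k=0$ that equation is trivial. Finally, $Aw_k=\omega^2k^2(hN(w)_k-V_kw_k)$ is rapidly decreasing in $Y$.
\end{proof}

\begin{lemma}\label{lem:space}
Let $f\in X$ with $Af\in Y$, and regard $\bfF=f(r)\bfe$ as a function of the $d$ transversal Cartesian coordinates. Then $-\Delta\bfF=(Af)\bfe$ on $\R^d$, and
\[
\norm{\bfF}_{W^{2,p}(\R^d)}\lesssim\norm f_Y+\norm{Af}_Y\qquad(2\le p\le\infty).
\]
\end{lemma}

\begin{proof}
In view of the standard inequality $\norm{\nabla\bfF}_{L^p}\lesssim\norm\bfF_{L^p}+\norm{\nabla^2\bfF}_{L^p}$ on $\R^d$, it suffices to show
\begin{equation}\label{eq:second}
-\Delta\bfF=(Af)\bfe,\qquad\norm{\nabla^2\bfF}_{L^p(\R^d)}\lesssim\norm{Af}_p .
\end{equation}
For the slab this is immediate, since $Af=-f''$. For the cylinder it is proved in Section~\ref{sec:axis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
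Take $w$ from Proposition~\ref{prop:profile} and define the real fields
\begin{gather*}
\bfZ=\sum_{k\ne0}\frac{w_k(r)}{\ii k\omega}\,e_k(t-\tfrac zc)\,\bfe,\qquad
\bfE=\partial_t\bfZ,\qquad\bfB=-\nabla\times\bfZ,\qquad\bfH=\frac{\bfB}{\mu_0},\\
\bfD=\epsilon_0\sum_{k\in\Z}D_k(r)\,e_k(t-\tfrac zc)\,\bfe,\qquad
D_k=(1+\hat\calG_k)w_k+hN(w)_k .
\end{gather*}
By Lemma~\ref{lem:space}, $(w_k\bfe)$ is rapidly decreasing in $W^{2,p}(\R^d)$, and $(D_k)$ is rapidly decreasing in $Y$. Each derivative in $z$ or $t$ costs only a factor $O(\abs k)$. Hence the series for $\partial_t^n\bfZ$ converges absolutely in $W^{2,p}(\Omega)$ and the series for $\partial_t^n\bfD$ converges absolutely in $L^p(\Omega)$, with bounds independent of the position of $\Omega$. This is the asserted regularity.

The field $\bfE$ is nonzero and of the form \eqref{eq:ansatz}. The law \eqref{eq:material} holds because $\bfe$ is a unit vector independent of time. The equations $\nabla\cdot\bfB=0$ and $\nabla\times\bfE=-\bfB_t$ follow from the definitions.

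Every bounded field of the form $\psi(r,z,t)\bfe$ is divergence free in the sense of distributions. Indeed, on a test function $\bfe\cdot\nabla$ acts as $\partial_y$ (slab) or as $r^{-1}$ times the angular derivative (cylinder), and $\psi$ does not depend on that variable. So $\nabla\cdot\bfD=0$ and $\nabla\cdot\bfZ=0$.

It remains to check $\nabla\times\bfH=\bfD_t$. Equation \eqref{eq:modes} says that $Aw_k+c^{-2}\omega^2k^2w_k=\omega^2k^2D_k$. Using Lemma~\ref{lem:space} and $\mu_0^{-1}=\epsilon_0$, we obtain
\[
\nabla\times\bfH=\epsilon_0\Delta\bfZ
=-\epsilon_0\sum_{k\ne0}\frac{Aw_k+c^{-2}\omega^2k^2w_k}{\ii k\omega}\,e_k(t-\tfrac zc)\,\bfe
=\bfD_t .\qedhere
\]
\end{proof}

\section{The axis in the cylindrical geometry}\label{sec:axis}

We finish with the one step that was postponed.

\begin{proof}[Proof of \eqref{eq:second} for $d=2$]
Put $g=Af$ and $\phi=f/r$. Then $r\phi''+3\phi'=-g$, that is, $(r^3\phi')'=-r^2g$ on $(0,\infty)$. Hence, for some constant $\kappa$,
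\[
\phi'(r)=\kappa r^{-3}-\int_0^1s^2g(sr)\dd s .
\]
The integral is bounded in $r$, and $r\phi'=f'-f/r\in L^2(r\dd r)$. This forces $\kappa=0$. Since $\norm{g(s\,\cdot)}_p=s^{-2/p}\norm g_p$, Minkowski's inequality and the differential equation give
\[
\norm{\phi'}_p\le\norm g_p,\qquad\norm{r\phi''}_p\le4\norm g_p\qquad(2\le p\le\infty).
\]

Now $\bfF=\phi(r)\bfp$ with the linear field $\bfp=(-y,x,0)$, and $\abs\bfp=r$. For $r>0$ the product rule gives
\[
\partial_i\bfF=\phi\,\partial_i\bfp+\phi'\,(\partial_ir)\,\bfp,\qquad
\abs{\nabla^2\bfF}\lesssim\abs{\phi'}+r\abs{\phi''},\qquad
\Delta\bfF=\bigl(\phi''+\tfrac3r\phi'\bigr)\bfp=-g\,\bfe .
\]
As $\phi'$ is bounded, $\bfF$ and $\nabla\bfF$ are bounded near the origin. When we integrate by parts outside a small disc, the boundary terms therefore vanish as the disc shrinks. So the derivatives just computed are the weak derivatives on all of $\R^2$, and \eqref{eq:second} follows.
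\end{proof}

\end{document}
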